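\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{microtype}
\usepackage{enumitem}

\newcommand{\K}[1]{\mathbb{#1}}
\newcommand{\CP}{\K{C}P^{n-1}}
\newcommand{\RP}{\K{R}P^{n-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}

\title{On symmetric tensors with only real preperiodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf\noindent Abstract.}
In every dimension and every order $d\geq 2$ we construct an open set of real symmetric tensors for which not only the eigenvectors, but all periodic and preperiodic points of the associated self-map of complex projective space are real. This strengthens a theorem of Kozhasov and answers a question of Kozhasov and Kummer.
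\end{quote}

\section*{Introduction}

Eigenvectors of tensors, in the sense of Lim \cite{Lim} and Qi \cite{Qi}, are fixed points of a dynamical system. An $n$-dimensional tensor $A=(a_{i_1\dots i_d})_{i_j=1}^n$ of order $d$, or \emph{$n^d$-tensor}, determines $n$ forms of degree $d-1$,
\[
(Ax^{d-1})_i=\sum_{i_2,\dots,i_d=1}^n a_{ii_2\dots i_d}\,x_{i_2}\cdots x_{i_d},\qquad i=1,\dots,n.
\]
If they have no common zero in $\K{C}^n\setminus\{0\}$, then
\[
F_A:\CP\to\CP,\qquad [x]\mapsto[Ax^{d-1}]
\]
is an endomorphism. Its fixed points are the \emph{eigenpoints} of $A$. If $A$ is \emph{symmetric}, that is, invariant under permutations of the indices, then $F_A$ is the gradient map $[x]\mapsto[\nabla f_A(x)]$ of the form $f_A=\sum a_{i_1\dots i_d}x_{i_1}\cdots x_{i_d}$.

By a theorem of Cartwright and Sturmfels \cite{CarStu}, a generic symmetric $n^d$-tensor has
\[
m_{d,n}=1+(d-1)+\dots+(d-1)^{n-1}
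\]
eigenpoints. Abo, Seigal and Sturmfels \cite[Conjecture 6.5]{ASS} conjectured that all of them can be real. Kozhasov \cite{Koz} proved this for all $n$ and $d$, using traceless tensors.

A point $x$ is \emph{periodic} if it is fixed by an iterate $F_A^k$, $k\geq1$. The eigenvalues of the differential of $F_A^k$ at $x$ are its \emph{multipliers}. A point is \emph{preperiodic} if its forward orbit is finite. For $d\geq 3$ there are infinitely many periodic points, and Kozhasov and Kummer \cite[Problem 1]{KK} asked whether in every dimension and degree there is a real endomorphism for which all of them are real. They characterized such maps of the projective line, building on work of Fatou and of Eremenko and van Strien \cite{EvS}. They also reported that all the maps from \cite{Koz} which they had tested have non-real periodic points.

If one asks just for some endomorphism, examples can be obtained by letting a one-dimensional example act on $\mathrm{Sym}^{n-1}(\K{C}P^1)=\CP$, as in Ueda \cite{Ueda}. For $n\geq3$ these maps are very special, as they preserve the discriminant hypersurface, and the construction gives no control over the symmetry of the tensor. We prove the statement in the setting of \cite{ASS,Koz}, namely for generic symmetric tensors, and we obtain it for all preperiodic points.

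\begin{thm}\label{thm 1}
For any $n\geq2$ and $d\geq2$ there is an open set of real $n^d$-tensors, containing symmetric tensors, such that for every $A$ in this set $F_A$ is an endomorphism of $\CP$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item All preperiodic points of $F_A$ are real.
\item For every $k\geq1$ the map $F_A^k$ has exactly $\sum_{i=0}^{n-1}(d-1)^{ik}$ fixed points. At each of them the multipliers are real, and their absolute values are distinct and different from $0$ and $1$. For $0\leq i\leq n-1$, exactly $(d-1)^{ik}$ of these points have precisely $i$ multipliers of absolute value greater than $1$.
\item For every $x\in\CP$ all limit points of the sequence $(F_A^k(x))_{k\geq 0}$ are real.
\end{enumerate}
\end{thm}

The case $k=1$ recovers the existence of generic symmetric tensors with $m_{d,n}$ real eigenpoints, by a proof that does not use \cite{Koz}. Property (i) says that all iterated preimages of all periodic points are real. For $n,d\geq3$ one cannot ask this of all real points: by Kummer and Shamovich \cite[Cor.~2.20]{KS}, some real point then has a non-real preimage.

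The tensors of \cite{Koz} are \emph{traceless}, which means that $f_A$ is harmonic. This extra feature cannot in general be kept beyond period one.

\begin{thm}\label{thm 2}
Let $A\neq0$ be a real symmetric traceless $n^d$-tensor, $n\geq 2$. If $d>n$, then $F_A$ exchanges two non-real complex conjugate points. If $d=n$, then either the same holds, or $F_A$ has a real fixed point all of whose multipliers equal $-1$.
\end{thm}

Thus for $d\geq n$ no traceless symmetric tensor has properties (i) and (ii), and for $d>n$ this explains the observation made in \cite{KK}. We do not know whether traceless symmetric tensors with these properties exist when $3\leq d<n$.

To prove Theorem \ref{thm 1} we fix a form and let the scalar product degenerate. In the limit, the infinitely many conditions in (i) reduce to the reality of finitely many fibres of the gradient map, and we arrange this with the help of Chebyshev polynomials. The coding of orbits of a nearly degenerate map by means of a contraction on a space of sequences is the anti-integrable limit of Aubry and Abramovici \cite{AA}; see \cite{SM} for its use with H\'enon maps. For H\'enon maps the link between maximal real entropy and reality of all periodic points goes back to Bedford, Lyubich and Smillie \cite{BLS}. As in \cite{Koz}, our form is a sum of terms of rapidly decreasing size, each of which brings in a new variable.

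\subsubsection*{Applications}

\emph{Complex rank one approximations.} Let $A$ be symmetric, let $z\in\K{C}^n$ be a unit vector and let $\lambda\in\K{C}\setminus\{0\}$. The tensor $\lambda z^{\otimes d}$ is critical for the Hermitian distance from $A$ on the set of complex symmetric rank one tensors if and only if $A\bar z^{\,d-1}=\lambda z$; see \cite{NQB}. For real $A$ this makes $[z]$ a fixed point of $F_A^2$. Hence for the symmetric tensors of Theorem \ref{thm 1} the Hermitian distance has exactly $m_{d,n}$ critical points, all of them real. Moreover, by (iii) the power method $x\mapsto F_A(x)$ approaches $\RP$ from every complex starting point.

\emph{Arithmetic dynamics.} If a tensor in Theorem \ref{thm 1} has rational entries, then the finite sets $\{F_A^{l+k}(x)=F_A^l(x)\}$ are defined over $\K{Q}$ and consist of real points. So all preperiodic points are defined over the field of totally real numbers. By openness, rational tensors with this property are Zariski dense, both among all tensors and among symmetric ones.

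\section{Preliminaries}

In this section $n\geq2$, $d\geq3$ and $D=d-1$. We write $\partial_i=\partial/\partial x_i$, and $e_1,\dots,e_n$ is the standard basis. The \emph{trailing minors} of an $n\times n$ matrix $(b_{\alpha\beta})$ are the $n$ determinants $\det(b_{\alpha\beta})_{\alpha,\beta\geq i}$, $i=1,\dots,n$.

\subsection{Real endomorphisms}

Let $\mathcal{E}$ be the set of $n$-tuples $H=(H_1,\dots,H_n)$ of real forms of degree $D$ with no common zero in $\K{C}^n\setminus\{0\}$. It is open in the space of all real $n$-tuples. We use the same letter for $H\in\mathcal{E}$ and for the endomorphism of $\CP$ that it defines. By B\'ezout's theorem every fibre of $H$ has $D^{n-1}$ points, counted with multiplicity. We call a fibre \emph{fully real} if it consists of $D^{n-1}$ distinct real points.

\begin{lemma}\label{stable}
Suppose that $l$ real forms of degree $D$ have exactly $D^l$ common zeros in $\K{C}P^l$, all real. Then so does every sufficiently close system of real forms, and it has one zero near each of the original ones. In particular, if $G\in\mathcal{E}$ and $G^{-1}(y)$ is fully real, then for $H\in\mathcal{E}$ close to $G$ and $y'\in\RP$ close to $y$ the fibre $H^{-1}(y')$ is fully real and has one point near each point of $G^{-1}(y)$.
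\end{lemma}
\begin{proof}
By B\'ezout's theorem the zeros are simple. By the implicit function theorem and compactness, a close system has exactly one zero in a small ball around each of them, and no other zeros. Complex conjugation preserves the balls, so it fixes these zeros. For the last claim choose $j$ with $y_j\neq0$ and use the forms $y_jG_i-y_iG_j$, $i\neq j$.
\end{proof}

\subsection{Forms and flags}\label{flags}

Consider the two flags of subspaces of $\CP$
\[
L_j=\{x_1=\dots=x_{j-1}=0\},\qquad E_j=\{x_{j+1}=\dots=x_n=0\},\qquad j=1,\dots,n,
\]
and put $L_{n+1}=E_0=\emptyset$. Thus $L_1=E_n=\CP$, $\dim L_j=n-j$ and $E_1=\{[e_1]\}$. For a form $g$ of degree $d$ let $G=\nabla g$ and
\[
S_j=\{x\in L_j:\ \partial_{j+1}g(x)=\dots=\partial_ng(x)=0\},\qquad S=S_1\cup\dots\cup S_n.
\]
We say that $g$ is \emph{in general position} if
\begin{enumerate}[label=(G\arabic*)]
\item for each $j$ the forms $\partial_jg,\dots,\partial_ng$ have no common zero on $L_j$;
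\item at each point of $S$ all trailing minors of the Hessian matrix of $g$ are non-zero;
\item for each $s\in S$ the set $G^{-1}(G(s))\setminus\{s\}$ does not meet $L_2$.
\end{enumerate}
Condition (G1) says that $G$ is an endomorphism and that $G(L_j)\cap E_{j-1}=\emptyset$ for all $j$. Then $S_j=L_j\cap G^{-1}(E_j)$. Applying (G1) with the indices $j+1$ and $j$ we get
\begin{equation}\label{chart}
s_j\neq0\quad\text{and}\quad \partial_jg(s)\neq0\qquad\text{for } s\in S_j.
\end{equation}
In particular, the sets $S_j$ are disjoint.

\begin{lemma}\label{generic}
Forms in general position are dense among real forms of degree $d$.
\end{lemma}
\begin{proof}
It suffices to show that the complex forms which are not in general position lie in a proper algebraic subset. This is clear for (G1), which asks that the restrictions of $g$ to the $L_j$ be non-singular. So assume (G1), and fix $j$.

For (G2), fix $s\in L_j$ with $s_j=1$. The linear map sending $g$ to its Hessian matrix $B$ at $s$ is onto the symmetric matrices: in coordinates where $s=e_1$, use the monomials $x_1^{d-2}x_\alpha x_\beta$. Since $Bs=D\,\nabla g(s)$, the condition $s\in S_j$ amounts to the $n-j$ independent linear equations $(Bs)_i=0$, $i>j$. The matrix of the quadratic form
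\[
\sum_{i\leq j}x_i^2+\sum_{i>j}(x_i-s_ix_j)^2
\]
satisfies them, and all its trailing minors equal $1$. Hence the forms for which $s$ lies in $S_j$ and violates (G2) have codimension at least $n-j+1$, while $s$ varies in dimension $n-j$.

For (G3), fix distinct points $s\in L_j$ and $z\in L_2$. The linear map $g\mapsto(\nabla g(s),\nabla g(z))$ is onto $\K{C}^{2n}$: in coordinates where $s=e_1$ and $z=e_2$, use the monomials $x_1^{d-1}x_i$ and $x_2^{d-1}x_i$, which are distinct as $d\geq3$. The conditions $s\in S_j$ and $G(z)=G(s)$ confine $(\nabla g(s),\nabla g(z))$ to a set of dimension $j+1$. So they have codimension $2n-j-1$, while $(s,z)$ varies in dimension at most $2n-j-2$.
\end{proof}

We call a real form $g$ \emph{split} if $G\in\mathcal{E}$, each $S_j$ consists of exactly $D^{n-j}$ points, all real, and the fibre $G^{-1}(G(s))$ is fully real for every $s\in S$. By Lemma \ref{stable}, the set of split forms is open.

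\subsection{A degenerating linear map}

For $0<\eps<1$ let
\[
W=W_\eps=\diag(\eps^{n-1},\dots,\eps,1).
\]
The following facts about its action on $\CP$ are seen by comparing coordinates. For a compact set $K\subset \CP$, as $\eps\to0$,
\begin{align}
K\cap E_{j-1}=\emptyset\quad&\Longrightarrow\quad \sup_{y\in K}\mathrm{dist}(Wy,L_j)\to0,\label{W1}\\
K\cap L_{j+1}=\emptyset\quad&\Longrightarrow\quad \sup_{x\in K}\mathrm{dist}(W^{-1}x,E_j)\to0.\label{W2}
\end{align}
The next lemma is a standard invariant cone argument.

\begin{lemma}\label{products}
Let $\mathcal{K}$ be a compact set of real $n\times n$ matrices with non-zero trailing minors. There is $C\geq1$ such that for all small $\eps$, all $k\geq1$ and all $K_0,\dots,K_{k-1}\in\mathcal{K}$, the eigenvalues $\lambda_1,\dots,\lambda_n$ of $WK_{k-1}\cdots WK_0$, ordered by increasing absolute value, satisfy
\[
C^{-k}\eps^{k(n-i)}\leq|\lambda_i|\leq C^k\eps^{k(n-i)}.
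\]
\end{lemma}
\begin{proof}
Fix $1\leq r\leq n$ and give $\bigwedge^r\K{R}^n$ the maximum norm in the standard basis. Write its elements as $\zeta=(\zeta_0,\zeta')$, where $\zeta_0$ is the coefficient of $e_{n-r+1}\wedge\dots\wedge e_n$. Choose $0<a<b$ such that for all $K\in\mathcal{K}$ the trailing minor of size $r$ has absolute value at least $2a$ and $\|\bigwedge^rK\|\leq b$. Put $\kappa=a/b$.

The diagonal matrix $\eps^{-r(r-1)/2}\bigwedge^rW$ has the entry $1$ at $\zeta_0$, and its other entries are at most $\eps$. So $N=\eps^{-r(r-1)/2}\bigwedge^r(WK)$ has norm at most $b$, and on the cone $|\zeta'|\leq\kappa|\zeta_0|$ we have
\[
|(N\zeta)_0|\geq a|\zeta_0|,\qquad |(N\zeta)'|\leq\eps b|\zeta_0|.
\]
For $\eps\leq\kappa^2$ the cone is therefore invariant. By Gelfand's formula, a product of $k$ such matrices $N$ has spectral radius between $a^k$ and $b^k$. That is,
\[
a^k\leq\eps^{-kr(r-1)/2}\,|\lambda_{n-r+1}\cdots\lambda_n|\leq b^k.
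\]
Dividing these estimates for consecutive values of $r$ gives the claim.
\end{proof}

\subsection{Chebyshev polynomials}

Let $T_D$ be the Chebyshev polynomial, $T_D(\cos\theta)=\cos D\theta$. For $-1<c<1$ the equation $T_D=c$ has $D$ distinct real roots. For $\xi\in\K{R}$ put
\[
p_\xi(t)=T_D(t+\xi),\qquad P_\xi(t)=\int_0^tp_\xi(\tau)\,d\tau,\qquad r_\xi(t)=d\cdot P_\xi(t)-t\,p_\xi(t).
\]
The terms of degree $d$ in $r_\xi$ cancel. The binary form $P_\xi(x,z)=z^dP_\xi(x/z)$ has the partial derivatives $p_\xi(x,z)=z^Dp_\xi(x/z)$ and $r_\xi(x,z)=z^Dr_\xi(x/z)$.

\begin{lemma}\label{cheb}
For all $\xi\leq1$ sufficiently close to $1$, the polynomial $r_\xi$ has degree $D$ and has $D$ distinct real roots, one of which is $0$. At each root $b$ we have $0<|p_\xi(b)|\leq1$. For all but finitely many of these $\xi$ we have $|p_\xi(b)|<1$ at each root $b$.
\end{lemma}
\begin{proof}
Let $Q$ be the primitive of $T_D$ with $Q(1)=0$. Differentiating in $\theta$, one checks that
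\[
Q(\cos\theta)=\frac{1-\cos\theta\cos D\theta-D\sin\theta\sin D\theta}{D^2-1}.
\]
The roots of $T_D$ are $u_l=\cos\theta_l$, where $\theta_l=(2l-1)\pi/(2D)$ and $l=1,\dots,D$. We have $\sin D\theta_l=(-1)^{l-1}$ and $D\sin\theta_l\geq D\sin\frac{\pi}{2D}>1$. Hence $Q(u_l)$ has the sign $(-1)^l$. For $\xi\in(u_1,1]$ close to $1$ the polynomial in $u$
\begin{equation}\label{r}
r_\xi(u-\xi)=d\cdot\bigl(Q(u)-Q(\xi)\bigr)-(u-\xi)T_D(u)
\end{equation}
therefore has the sign $(-1)^l$ at $u_l$. So it has a root in each of the $D-1$ intervals $(u_{l+1},u_l)$, and it has the further root $u=\xi$. Its degree is at most $D$, so these are all its roots. They lie in $[-1,1]$ and differ from the $u_l$, which gives $0<|T_D(u)|\leq1$ at each of them.

Finally, there are finitely many real $u$ with $|T_D(u)|=1$. For each of them the right-hand side of \eqref{r} is a polynomial of degree $d$ in $\xi$, so it vanishes for only finitely many $\xi$.
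\end{proof}

\section{Proof of Theorem \ref{thm 1}}

For $d=2$ take the real matrices whose eigenvalues have distinct non-zero absolute values. They form an open set containing $\diag(1,\dots,n)$, and (i)--(iii) are evident in a real basis of eigenvectors. From now on $d\geq3$ and $D=d-1$. We first construct a split form, and then show that a split form in general position yields the required tensors.

\begin{propo}\label{propo 1}
There exists a split form of degree $d$ in $n$ variables which is in general position.
\end{propo}
\begin{proof}
Split forms make up an open set, so by Lemma \ref{generic} it is enough to find one split form. Let $P_1,p_1,r_1$ be the polynomials of Lemma \ref{cheb} for $\xi=1$; note that $p_1(0)=1$. For $2\leq i\leq n-1$ denote by $P_i,p_i,r_i$ the polynomials of that lemma for a value of $\xi$ for which the strict inequality holds. We claim that
\[
g=\sum_{i=1}^{n-1}\eta^{i-1}P_i(x_i,x_n)
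\]
is split for small $\eta>0$.

Dividing the components of $\nabla g$ by constants changes neither its fibres nor the sets $S_j$. So we may replace $\nabla g$ by
\[
G^\eta=\Bigl(p_1(x_1,x_n),\ \dots,\ p_{n-1}(x_{n-1},x_n),\ \sum_{i=1}^{n-1}\eta^{i-1}r_i(x_i,x_n)\Bigr),
\]
which also makes sense for $\eta=0$, when the last component is $r_1(x_1,x_n)$. By Lemma \ref{cheb} the binary forms $p_1$ and $r_1$ vanish together only at the origin. A zero of $G^0$ thus has $x_1=x_n=0$, and then all $x_i=0$. Hence $G^\eta\in\mathcal{E}$ for all small $\eta\geq 0$.

We have $S_n=\{[e_n]\}$. Let $j<n$. Since $r_i(0,x_n)=0$, the set $S_j$ is given in $L_j$ by
\[
p_i(x_i,x_n)=0\quad(j<i<n),\qquad r_j(x_j,x_n)+\sum_{j<i<n}\eta^{i-j}r_i(x_i,x_n)=0.
\]
For $\eta=0$ this system has exactly $D^{n-j}$ solutions, all real. They are the points
\begin{equation}\label{limits}
[0:\dots:0:s_j:\dots:s_{n-1}:1],\qquad r_j(s_j)=0,\quad p_i(s_i)=0\quad (j<i<n).
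\end{equation}
By Lemma \ref{stable}, for small $\eta$ the set $S_j$ consists of $D^{n-j}$ real points, which tend to the points \eqref{limits} as $\eta\to0$.

It remains to examine the fibres. The fibre through a point of $S_1$ is $S_1$ itself, which is fully real. For $j\geq2$ it suffices, by Lemma \ref{stable}, to show that the fibre of $G^0$ through $s$ is fully real, where $s$ is $[e_n]$ or one of the points \eqref{limits}. In both cases $s=[0:s_2:\dots:s_{n-1}:1]$, and each $s_i$ is a root of $r_i$ or of $p_i$. Hence
\[
G^0(s)=[1:p_2(s_2):\dots:p_{n-1}(s_{n-1}):0],\qquad |p_i(s_i)|<1.
\]
Let $b$ be any of the $D$ roots of $r_1$. Since $|p_1(b)|\leq1$, each of the equations
\[
p_i(x_i)=p_1(b)\,p_i(s_i),\qquad 2\leq i\leq n-1,
\]
has its right-hand side in $(-1,1)$, and so has $D$ distinct real solutions. As $p_1(b)\neq0$, the $D^{n-1}$ real points $[b:x_2:\dots:x_{n-1}:1]$ obtained in this way are all mapped to $G^0(s)$.
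\end{proof}

\begin{propo}\label{propo 2}
Let $g$ be a split form in general position and let $G=\nabla g$. There are $\eps_0>0$ and a neighbourhood $\mathcal{N}$ of $G$ in $\mathcal{E}$ such that for all $0<\eps<\eps_0$ and $H\in\mathcal{N}$ the endomorphism $F=W_\eps\circ H$ has properties (i)--(iii) of Theorem \ref{thm 1}.
\end{propo}
\begin{proof}
Throughout, $(\eps,H)$ is sufficiently close to $(0,G)$. We write $o(1)$ for a quantity that depends only on $(\eps,H)$ and tends to $0$ as $(\eps,H)\to(0,G)$. In particular, it does not depend on the orbit or on the period under consideration.

\smallskip
\emph{Step 1. Every orbit ends up near some $S_j$.} Let
\[
Z=\bigcup_{s\in S}\bigl(G^{-1}(G(s))\setminus\{s\}\bigr).
\]
This finite set is disjoint from $L_2$ by (G3). It contains $S_1$, because $S_1=G^{-1}([e_1])$ is a fibre with at least two points. Let $U_j$ be the open $\delta$-neighbourhood of $L_j$, so that
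\[
\CP=U_1\supset U_2\supset\dots\supset U_n\supset U_{n+1}=\emptyset.
\]
Using (G1), fix $\delta>0$ so small that $G(\overline{U_j})\cap E_{j-1}=\emptyset$ for all $j$ and $Z\cap\overline{U_2}=\emptyset$.

The set $H(\overline{U_j})$ stays in a fixed compact set disjoint from $E_{j-1}$. By \eqref{W1}, $F(U_j)$ lies within distance $o(1)$ of $L_j$. In particular $F(U_j)\subset U_j$. It follows that every forward orbit eventually stays in one of the sets $U_j\setminus U_{j+1}$, and that a periodic orbit lies entirely in one of them.

Suppose that $x\in F(U_j)$ and $F(x)\notin U_{j+1}$. Then $x$ is within $o(1)$ of $L_j$. By \eqref{W2} the point $H(x)=W^{-1}F(x)$ is within $o(1)$ of $E_j$, and hence so is $G(x)$. By compactness, $x$ is within $o(1)$ of $L_j\cap G^{-1}(E_j)=S_j$. Thus every forward orbit eventually stays within $o(1)$ of a single set $S_j$, and a periodic orbit does so at all times.

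\smallskip
\emph{Step 2. The orbits near $S_j$.} Fix $j$. By \eqref{chart}, both $S_j$ and $G(S_j)$ lie in the chart $x_j=1$. We use there the coordinates $u=(x_1,\dots,x_{j-1})$ and $v=(x_{j+1},\dots,x_n)$, one group of which may be empty, and the maximum norm. Near $S_j$ put $\alpha=(H_i/H_j)_{i<j}$ and $\beta=(H_i/H_j)_{i>j}$. Then
\begin{equation}\label{local}
F(u,v)=\bigl(W_-\,\alpha(u,v),\ W_+^{-1}\beta(u,v)\bigr),
\end{equation}
where the matrices $W_-=\diag(\eps^{j-i})_{i<j}$ and $W_+=\diag(\eps^{i-j})_{i>j}$ have norm at most $\eps$.

Let $s\in S_j$. For $H=G$ we have $\beta(s)=0$, and
\[
\frac{\partial\beta}{\partial v}(s)=\frac{1}{\partial_jg(s)}\bigl(\partial_i\partial_lg(s)\bigr)_{i,l>j}
\]
is invertible by (G2). By the inverse function theorem with parameters there are a small ball $V_s$ centred at $s$ and a number $\rho>0$ such that, for all $H$ close to $G$, the map
\[
(u,v)\mapsto(u,w)=(u,\beta(u,v))
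\]
sends $V_s$ biholomorphically onto a domain containing the closed polydisc of radius $2\rho$ about $0$. We take the balls $V_s$, $s\in S$, pairwise disjoint, and the same $\rho$ for all of them.

Let $\Delta$ be the closed polydisc of radius $\rho$ and let $B_s\subset V_s$ be its preimage. The set $B_s$ is compact and contains a neighbourhood of $s$ that does not depend on $H$. On $B_s$ we express $\alpha$ and $v$ in the new coordinates:
\[
\alpha=\phi_s(u,w),\qquad v=\psi_s(u,w).
\]
By Cauchy's estimates, $\phi_s$ and $\psi_s$ are bounded by $C_0$ and $C_0$-Lipschitz on $\Delta$, with $C_0$ independent of $(\eps,H)$. Since $s$ and $H$ are real, they take real values at real points.

Let $\sigma=(\sigma_t)_{t\in\K{Z}}$ be any sequence in $S_j$. By \eqref{local}, points $x^{(t)}\in B_{\sigma_t}$ with coordinates $(u_t,w_t)$ satisfy $F(x^{(t)})=x^{(t+1)}$ for all $t$ if and only if
\[
u_t=W_-\,\phi_{\sigma_{t-1}}(u_{t-1},w_{t-1}),\qquad w_t=W_+\,\psi_{\sigma_{t+1}}(u_{t+1},w_{t+1})\qquad(t\in\K{Z}).
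\]
If $C_0\eps\leq\min(\rho,1/2)$, the right-hand sides define a contraction of the complete metric space $\Delta^{\K{Z}}$ with the supremum metric. It preserves the closed subset of real sequences. Therefore \emph{for every $\sigma\in S_j^{\K{Z}}$ there is exactly one two-sided orbit with $x^{(t)}\in B_{\sigma_t}$ for all $t$, and this orbit is real.}

By Step 1, the set $\omega$ of limit points of any forward orbit lies in $\bigcup_{s\in S_j}B_s$ for some $j$. Since $F(\omega)=\omega$, every point of $\omega$ lies on a two-sided orbit inside this union, and so is real. This proves (iii). In particular, all periodic points are real.

By uniqueness, the orbit attached to a $k$-periodic sequence $\sigma$ is $k$-periodic. Conversely, by Step 1 and the disjointness of the sets $B_s$, a fixed point of $F^k$ determines an index $j$ and a $k$-periodic sequence in $S_j$. Hence $F^k$ has exactly $|S_j|^k=D^{(n-j)k}$ fixed points whose orbits lie near $S_j$, for $j=1,\dots,n$, and it has no other fixed points.

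\smallskip
\emph{Step 3. Preperiodic points.} Let $X=\RP\setminus U_2$. We show that
\begin{equation}\label{back}
F^{-1}(X)\subset X,\qquad\text{and}\qquad F^{-1}(F(x))\subset\{x\}\cup X\quad\text{for every periodic }x.
\end{equation}
If $y\in X$, then $W^{-1}y$ is real, and by \eqref{W2} it is within $o(1)$ of $[e_1]$. By Lemma \ref{stable}, the fibre $F^{-1}(y)=H^{-1}(W^{-1}y)$ consists of real points within $o(1)$ of $S_1\subset Z$. They belong to $X$, since $Z\cap\overline{U_2}=\emptyset$.

A periodic point $x$ is real and lies within $o(1)$ of some $s\in S$. Since $g$ is split, Lemma \ref{stable} shows that $F^{-1}(F(x))=H^{-1}(H(x))$ consists of real points, one within $o(1)$ of each point of $G^{-1}(G(s))$. The one near $s$ is $x$. The others are near $Z$, so they belong to $X$. This proves \eqref{back}.

Every periodic point is the image of a periodic point. By \eqref{back}, the union of $X$ and the set of periodic points therefore contains its own preimage under $F$. So it contains all preperiodic points. It consists of real points, which proves (i).

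\smallskip
\emph{Step 4. Multipliers.} Let $x^{(0)},\dots,x^{(k)}=x^{(0)}$ be a periodic orbit near $S_j$, represented by real vectors with $j$-th coordinate $1$. Let $K_t$ be the $n\times n$ Jacobian matrix of the tuple $H$ at $x^{(t)}$, divided by $H_j(x^{(t)})$. By Step 1, \eqref{chart} and (G2), all $K_t$ lie in a fixed compact set of real matrices with non-zero trailing minors.

Put $M_t=\eps^{j-n}WK_t$. Euler's identity gives $M_tx^{(t)}=D\,x^{(t+1)}$. Identify the tangent space at $x^{(t)}$ of the chart $x_j=1$ with $\K{C}^n/\K{C}x^{(t)}$. By the quotient rule, the differential of $F$ at $x^{(t)}$ is the map induced by $M_t$. So the eigenvalues of the real matrix $M=M_{k-1}\cdots M_0$ are $D^k$ and the multipliers of $F^k$ at $x^{(0)}$.

By Lemma \ref{products}, the eigenvalues $\mu_1,\dots,\mu_n$ of $M$ can be ordered so that
\[
C^{-k}\eps^{k(j-i)}\leq|\mu_i|\leq C^k\eps^{k(j-i)}.
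\]
Assume $C^2D\eps<1$. Then the $|\mu_i|$ are non-zero and distinct, and hence the $\mu_i$ are real. Moreover, $|\mu_i|<1$ for $i<j$ and $|\mu_i|>D^k$ for $i>j$. Thus $\mu_j=D^k$, and the multipliers are the $\mu_i$ with $i\neq j$. Exactly $n-j$ of them have absolute value greater than $1$, and none has absolute value $1$. Together with the count in Step 2 this proves (ii).
\end{proof}

To finish the proof of Theorem \ref{thm 1}, take $g$ from Proposition \ref{propo 1} and fix $\eps<\eps_0$ as in Proposition \ref{propo 2}, with $\mathcal{N}$ open. Let $R=W_\eps^{1/2}$. For a real $n^d$-tensor $A$ define the tuple
\[
H_A(x)=d\cdot R^{-1}A(R^{-1}x)^{d-1}.
\]
Then $R\circ F_A\circ R^{-1}=W_\eps\circ H_A$ on $\CP$. Conjugation by a real linear map preserves (i)--(iii), so these properties hold on the open set $\{A:H_A\in\mathcal{N}\}$. This set contains the symmetric tensor $A$ with $f_A(x)=g(Rx)$. Indeed, for this tensor $d\cdot Ax^{d-1}=\nabla f_A(x)=R\,(\nabla g)(Rx)$, so that $H_A=\nabla g$. \qed

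\section{Proof of Theorem \ref{thm 2}}

Let $f=f_A$, and let $z$ be a point where $|f|$ attains its maximum on the Hermitian unit sphere of $\K{C}^n$. Then $f(z)\neq0$. For every unit vector $w$ that is Hermitian orthogonal to $z$ we have
\begin{equation}\label{max}
|f(z+\tau w)|\leq|f(z)|\,(1+|\tau|^2)^{d/2},\qquad\tau\in\K{C}.
\end{equation}
So the linear term of $f(z+\tau w)$ in $\tau$ vanishes, and by Euler's identity $\nabla f(z)=d\cdot f(z)\,\bar z$. Since $f$ is real, $F_A$ is defined at $[z]$ and at $[\bar z]$ and exchanges them. If $[z]$ is not real, we are done.

Suppose that $[z]$ is real. A real orthogonal change of variables and a rescaling of $f$ preserve harmonicity and the multipliers. So we may assume that $z=e_n$ and
\[
f(x_1,\dots,x_{n-1},1)=1+\frac d2\sum_{i=1}^{n-1}\mu_ix_i^2+(\text{terms of degree at least }3),\qquad \mu_i\in\K{R}.
\]
In the chart $x_n=1$ the linear part of $\partial_if/\partial_nf$ is $\mu_ix_i$, so the $\mu_i$ are the multipliers of $F_A$ at $[e_n]$. Taking $w=e_i$ and small purely imaginary $\tau$ in \eqref{max} gives $\mu_i\geq-1$. On the other hand, the Laplacian of $f$ vanishes at $e_n$, so $d(d-1)+d\sum_i\mu_i=0$. Hence
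\[
d-1=-\sum_{i=1}^{n-1}\mu_i\leq n-1.
\]
This is impossible for $d>n$, and for $d=n$ it forces $\mu_1=\dots=\mu_{n-1}=-1$. \qed

\begin{remark}
For $d=2$ and $n\geq3$, a diagonal matrix of trace zero whose entries have distinct non-zero absolute values has all the properties in Theorem \ref{thm 1}. So the only formats in which the traceless question remains open are those with $3\leq d<n$.
\end{remark}

\end{document}
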